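\documentclass[12pt, letterpaper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\BB{{\mathcal B}}
\newcommand\dd{{\mathfrak d}}
\newcommand\cl{\mathrm{cl}}
\newcommand\dom{\mathrm{dom}}

\newenvironment{items}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\textbf{Proof.}}{\ \ $\square$\par\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\ \ $\square$\par\medskip}

\begin{document}

\title{A ccc Space Without Remote Points\footnote{
2020 Mathematics Subject Classification:
Primary 54D40, 54D80; Secondary 03E05, 54A25.
Key Words and Phrases: remote point, countable chain condition,
J\'onsson cardinal.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In ZFC, there is a non-compact $\sigma$-compact ccc space with no
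remote points; under GCH, it has weight $\aleph_3$.
However, every non-empty space acquires remote points when multiplied by a
large enough discrete space.
\end{abstract}

\noindent
Our main result is the following theorem of ZFC:

\begin{theorem}
\label{thm-main}
Let $\lambda \ge 2^{\dd}$ be regular. Then some compact
zero-dimensional space $Y$ has these properties:
\begin{items}
\item[1.] $w(Y) = \lambda^+$.
\item[2.] Every uncountable regular cardinal is a caliber of $Y$.
\item[3.] $\omega \times Y$ has no remote points.
\end{items}
\end{theorem}

Here, spaces are Tychonoff, $w$ denotes weight, and a cardinal multiplying
a space is discrete.
A \textit{remote point} of $X$ is a point of $\beta X \backslash X$
which is not in the closure of any nowhere dense subset of $X$.
A cardinal $\theta$ is a \textit{caliber} of $Y$ iff among any $\theta$
non-empty open sets, some $\theta$ have a common point. So, by (2),
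both $Y$ and $\omega\times Y$ are ccc.
We compare members of $\omega^\omega$ at every coordinate, and $\dd$
is the least size of a set cofinal in this order.

Remote points were introduced by Fine and Gillman \cite{FG}.
A non-pseudocompact space has them if its $\pi$-weight is countable
(van Douwen \cite{VD}, Chae and Smith \cite{CS}), or if it is ccc and its
$\pi$-weight is $\aleph_1$ (Dow \cite{DOW1}).
Van Douwen and van Mill \cite{DM} gave non-compact $\sigma$-compact spaces
without remote points. Their method uses a compact space covered by nowhere
dense $P$-sets \cite{KMM}, and no such space is ccc.
Dow \cite{DOW2} obtained a separable example in a forcing extension where
CH fails; under CH there is no separable example.
The first question in his list \cite{DOW3} asks for a
non-pseudocompact ccc space without remote points in ZFC.
As far as we know, it has remained open, and
Theorem \ref{thm-main} answers it.
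It is suggested in \cite{DOW3} that CH should rule out examples of weight
less than $\aleph_\omega$, and Brown and Dow \cite{BD} proved this for
weight $\aleph_2$. Under GCH, we may take $\lambda = \aleph_2$ in
Theorem \ref{thm-main}, so the weight $\aleph_3$ which we get is then the
least possible. None of these results is used in our proofs.

The space $Y$ will be cut out of a power of the ordinal space $\omega+1$
as follows:

\begin{definition}
\label{def-bound}
Let $T(V)$ be the family of finite subsets of $V$ with at least three
elements. A \emph{bound} on $V$ is a function $b : T(V) \to \omega^\omega$.
Given $b$, let $Y_b$ be the space of all
$y \in (\omega+1)^{\omega \times [V]^2}$ which satisfy, for all
$n \in \omega$ and $t \in T(V)$:
$$
\exists e \in [t]^2 \; [\, y(n,e) \ge b(t)(n) \,] \ \ . \eqno (*)_{n,t}
$$
Call $b$ \emph{unavoidable} iff for each $f : [V]^2 \to \omega^\omega$,
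there is a $t \in T(V)$ such that $f(e)(n) < b(t)(n)$ for all
$e \in [t]^2$ and all $n \in \omega$.
\end{definition}

The idea comes from Kunen's construction of a small locally compact
linearly Lindel\"of space (\cite{KUN2}, Lemma 11).
There, each finite $s \subseteq \lambda^+$ imposes a demand on the sets
indexed by its members. The demand is chosen by a function witnessing that
$\lambda^+$ is not J\'onsson, so that every demand is made inside every set
of size $\lambda^+$. Kunen uses a good ultrafilter to meet these demands;
we take demands of this kind as the definition of the space.
We also index the coordinates by \textit{pairs} from $V$, rather than by
elements, and this is what yields the chain condition:

\begin{lemma}
\label{lemma-properties}
Let $b$ be a bound on an infinite set $V$.
\begin{items}
\item[A.] $Y_b$ is compact and zero-dimensional, and $w(Y_b) = |V|$.
\item[B.] Every uncountable regular cardinal is a caliber of $Y_b$.
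\item[C.] If $b$ is unavoidable, then $\omega \times Y_b$ has no remote points.
\end{items}
\end{lemma}

The bound itself is supplied by:

\begin{lemma}
\label{lemma-bound}
If $\lambda \ge 2^{\dd}$ is regular, then there is an unavoidable bound
on a set of size $\lambda^+$.
\end{lemma}

\begin{proofof}{Theorem \ref{thm-main}}
Let $Y = Y_b$, where $b$ is given by Lemma \ref{lemma-bound},
and apply Lemma \ref{lemma-properties}.
\end{proofof}

We take up Lemma \ref{lemma-properties} first.
For $e \in [V]^2$, let
$$
N_e = \{ (n,y) \in \omega \times Y_b : y(n,e) = \omega \} \ \ .
$$
These will be the only nowhere dense sets needed for (C).

\begin{lemma}
\label{lemma-nwd}
Each $N_e$ is closed and nowhere dense in $\omega \times Y_b$.
\end{lemma}
\begin{proof}
Clearly $N_e$ is closed. Fix $(n,y) \in N_e$ and a neighborhood $U$ of $y$
in $Y_b$. Choose a finite $a \subseteq V$ with $e \subseteq a$ such that $U$
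contains a basic neighborhood of $y$ which restricts only coordinates in
$\omega \times [a]^2$. For $k \in \omega$, let $y_k$ have the value $k$ at
$(n,e)$, agree with $y$ on the rest of $\omega \times [a]^2$, and have the
value $\omega$ elsewhere.

Assume that $k \ge b(t)(n)$ for each of the finitely many $t \in T(a)$.
We check that $y_k$ satisfies every $(*)_{m,t}$.
If $t \not\subseteq a$, any pair in $[t]^2 \backslash [a]^2$ is a witness.
If $t \subseteq a$, $m = n$, and $e \subseteq t$, then $e$ is a witness.
In the remaining case, $y_k$ and $y$ agree on $\{m\} \times [t]^2$.
So $y_k \in Y_b$. For all large enough $k$, we thus have $y_k \in U$, while
$(n,y_k) \notin N_e$.
\end{proof}

The proof of (B) below is the familiar amalgamation used when a
triangle-free graph is forced with finite conditions.
It works for every $b$.

\begin{proofof}{Lemma \ref{lemma-properties}}
For (A), each $(*)_{n,t}$ defines a clopen subset of
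$(\omega+1)^{\omega \times [V]^2}$, so $Y_b$ is compact and
zero-dimensional, with $w(Y_b) \le |V|$.
A function which differs from $\omega$ at only one coordinate lies in $Y_b$.
Hence the clopen sets $\{y \in Y_b : y(0,e) = 0\}$, for $e \in [V]^2$, are
distinct, and $w(Y_b) \ge |V|$.

For (B), let $\theta$ be regular and uncountable, and let $U_\xi$, for
$\xi < \theta$, be non-empty and open. Choose $y_\xi \in U_\xi$ and finite
sets $c_\xi \subseteq \omega$ and $a_\xi \subseteq V$ so that $U_\xi$
contains every point of $Y_b$ which agrees with $y_\xi$ on
$c_\xi \times [a_\xi]^2$. Find $I \in [\theta]^\theta$ such that, for
$\xi \in I$, the $c_\xi$ are all the same set $c$, the $a_\xi$ form a
$\Delta$-system with root $r$, and the $y_\xi$ all agree on the finite set
$c \times [r]^2$. Since $[a_\xi]^2 \cap [a_\eta]^2 = [r]^2$ for distinct
$\xi,\eta \in I$, there is a function $y$ which agrees with $y_\xi$ on
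$c \times [a_\xi]^2$ for each $\xi \in I$, and has the value $\omega$
elsewhere. It is enough to show that $y \in Y_b$, since then
$y \in \bigcap_{\xi \in I} U_\xi$.

Consider $(*)_{n,t}$. It is trivial if $n \notin c$. If $n \in c$ and
$t \subseteq a_\xi$ for some $\xi \in I$, it holds because it holds for
$y_\xi$. So, assume that $t \not\subseteq a_\xi$ for all $\xi \in I$, and fix
$v \in t \backslash r$. At most one $\xi \in I$ has $v \in a_\xi$.
If there is such a $\xi$, choose $w \in t \backslash a_\xi$; otherwise,
choose any $w \in t \backslash \{v\}$. Then no $a_\eta$ with $\eta \in I$
contains both $v$ and $w$, so that $y(n,\{v,w\}) = \omega$.

For (C), let $X = \omega \times Y_b$. By Lemma \ref{lemma-nwd}, it is enough
to show that the sets $\cl_{\beta X}(N_e)$ cover $\beta X$. Suppose that
$p \in \beta X$ is in none of them. For each $e$, let $K_e$ be a closed
neighborhood of $p$ in $\beta X$ which misses $N_e$.
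For each $n$, the continuous map $y \mapsto y(n,e)$ omits the value $\omega$
on the compact set $\{y \in Y_b : (n,y) \in K_e\}$, so it is bounded there
by some $f(e)(n) \in \omega$. Since $b$ is unavoidable, fix $t \in T(V)$
with $f(e)(n) < b(t)(n)$ for all $e \in [t]^2$ and all $n$.
Now $\bigcap \{K_e : e \in [t]^2\}$ is a neighborhood of $p$, so it contains
some $(n,y) \in X$. But then $y(n,e) \le f(e)(n) < b(t)(n)$ for all
$e \in [t]^2$, contradicting $(*)_{n,t}$.
\end{proofof}

The proof of Lemma \ref{lemma-nwd} shows that $N_e$ is contained in the
closure of the open set where $y(n,e)$ is finite and even, and also in the
closure of the open set where it is finite and odd.
So, like the examples in \cite{DM}, our $\beta(\omega\times Y)$ is not
extremally disconnected at any point.

We turn to Lemma \ref{lemma-bound}. If size is no concern, a
diagonal argument produces an unavoidable bound. Let
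$V = V_0 \cup V_1 \cup V_2$, where $V_0 = \omega^\omega$, $V_1$ is the set of
all maps $V_0 \to \omega^\omega$, and $V_2$ is the set of all maps
$V_0 \times V_1 \to \omega^\omega$. For $d \in V_0$, $u \in V_1$, and
$w \in V_2$, let
$$
b(\{d,u,w\}) = 1 + \max\{\, d, \; u(d), \; w(d,u) \,\} \ \ ,
$$
computed coordinatewise, and let $b(t)$ be identically $0$ for all other $t$.
Given $f$, first define $w$ by $w(d',u') = f(\{d',u'\})$, next define $u$ by
$u(d') = f(\{d',w\})$, and finally let $d = f(\{u,w\})$. Then
$t = \{d,u,w\}$ is as required in Definition \ref{def-bound}.
This already answers Dow's question, with a space of weight $\beth_3$.
As in \cite{KUN2}, we obtain the smaller weight by using a cardinal which
is not J\'onsson. We need the following form of a theorem of
Tryba \cite{TR} (see also \cite{KAN}):

\begin{lemma}
\label{lemma-jon}
If $\lambda$ is an infinite regular cardinal, then there is a function
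$\psi : [\lambda^+]^{<\omega} \to \lambda$ which maps $[W]^{<\omega}$ onto
$\lambda$ whenever $W \subseteq \lambda^+$ and $|W| = \lambda^+$.
\end{lemma}

\begin{proofof}{Lemma \ref{lemma-bound}}
Fix $\psi$ as in Lemma \ref{lemma-jon}, and a cofinal
$D \subseteq \omega^\omega$ of size $\dd$. Since $2^{\dd} \le \lambda$, we
may list all the maps from $D$ to $D$ as
$\langle u_\xi : \xi < \lambda \rangle$.
Let $V$ be the disjoint union of $D$ and $\lambda^+$.
For $d \in D$ and finite $s \subseteq \lambda^+$ with $|s| \ge 2$, let
$$
b(\{d\} \cup s) = 1 + \max \big( \{d\} \cup
\{ u_{\psi(r)}(d) : r \subseteq s \} \big) \ \ ,
$$
again computed coordinatewise. Let $b(t)$ be identically $0$ for all other
$t \in T(V)$.

Fix $f : [V]^2 \to \omega^\omega$. Increasing $f$, we may assume that its
values lie in $D$. For each $\alpha < \lambda^+$, the map
$d \mapsto f(\{d,\alpha\})$ is one of the $u_\xi$. So there are a
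$\xi < \lambda$ and a $W \subseteq \lambda^+$ of size $\lambda^+$ such that
$f(\{d,\alpha\}) = u_\xi(d)$ for all $\alpha \in W$ and all $d \in D$.
Choose $r \in [W]^{<\omega}$ with $\psi(r) = \xi$, and then a finite $s$ with
$r \subseteq s \subseteq W$ and $|s| \ge 2$. Only now choose $d \in D$, with
$d \ge f(e)$ for all $e \in [s]^2$, and let $t = \{d\} \cup s$.

If $e \in [s]^2$, then $f(e) \le d$. Every other $e \in [t]^2$ has the form
$\{d,\alpha\}$ with $\alpha \in W$, and then $f(e) = u_{\psi(r)}(d)$.
In either case, $f(e)(n) < b(t)(n)$ for all $n$.
\end{proofof}

The same construction gives, for each infinite $\kappa$, a compact ccc $Y$
such that $\kappa \times Y$ has no remote points. Let $n$ range over
$\kappa$, replace both $\omega^\omega$ and $D$ by $\omega^\kappa$, and
take $\lambda \ge 2^{2^\kappa}$. Only the proof of (B) needs a change.
We arrange that the $c_\xi$ form a $\Delta$-system with root $c$, and let
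$y$ agree with $y_\xi$ on $c_\xi \times [a_\xi]^2$. An $n \notin c$ lies in
at most one $c_\xi$, and then either $y$ agrees with that $y_\xi$ on
$\{n\} \times [t]^2$, or $y$ takes the value $\omega$ somewhere on this set.

Thus no one $\kappa$ gives remote points to $\kappa \times Y$ for all
compact ccc $Y$. Dow \cite{DOW3} also asks whether, for each compact $X$,
\textit{some} $\kappa \times X$ has remote points. By Dow and Peters
\cite{DP}, this holds if $2^\kappa = \kappa^+$ for arbitrarily large
$\kappa$. We close by removing that hypothesis:

\begin{theorem}
\label{thm-large}
Assume that $X \ne \emptyset$ has a $\pi$-base of size at most $\mu$, where
$\mu$ is infinite, and that $\kappa$ is infinite with
$\kappa^\mu = \kappa$ (for example, $\kappa = 2^\mu$).
Then $\kappa \times X$ has remote points.
\end{theorem}

Independent functions will take the place of GCH, as they do in Kunen's
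construction of good ultrafilters \cite{KUN1}.
We use the following result of Engelking and Kar\l owicz \cite{EK}:

\begin{lemma}
\label{lemma-indep}
Let $\kappa,\mu$ be infinite with $\kappa^\mu = \kappa$, and let
$0 < |\BB| \le \mu$. There are $h_j : \kappa \to \BB$, for $j < 2^\kappa$,
such that for each partial function $\sigma$ from $2^\kappa$ to $\BB$ with
$|\sigma| \le \mu$, the set
$$
[\sigma] = \{ i < \kappa : \forall j \in \dom(\sigma) \,
[\, h_j(i) = \sigma(j) \,] \}
$$
is non-empty.
\end{lemma}

\begin{lemma}
\label{lemma-fip}
Let $\kappa,\mu,\BB$ be as in Lemma \ref{lemma-indep}, where the members of
$\BB$ are non-empty sets. For $\alpha < 2^\kappa$, let
$r_\alpha : \kappa \times \BB \to \BB$ satisfy $r_\alpha(i,B) \subseteq B$
for all $i,B$. Then there are $g_\alpha : \kappa \to \BB$ such that the sets
$$
C_\alpha = \bigcup_{i < \kappa} \{i\} \times r_\alpha(i, g_\alpha(i))
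\qquad (\alpha < 2^\kappa)
$$
have the finite intersection property.
\end{lemma}
\begin{proof}
Fix the $h_j$ of Lemma \ref{lemma-indep}, and let $\sigma,\tau$ range over
the partial functions described there. Say that $P \subseteq \kappa$ is
\textit{dense below} $\sigma$ iff $P \cap [\tau] \ne \emptyset$ for all
$\tau \supseteq \sigma$. Observe that if $\bigcup_{\nu < \mu} P_\nu$ is dense
below $\sigma$, then some $P_\nu$ is dense below some extension of $\sigma$.
Otherwise, we could choose an increasing chain
$\langle \tau_\nu : \nu < \mu\rangle$ of extensions of $\sigma$ with each
$[\tau_\nu] \cap P_\nu = \emptyset$. Its union $\tau$ has size at most $\mu$,
and $[\tau]$ would miss $\bigcup_{\nu<\mu} P_\nu$.

By recursion on $\alpha$, we choose $g_\alpha$, together with a $\sigma_s$
and a $B_s \in \BB$ for each finite $s \subseteq 2^\kappa$ with
$\max(s) = \alpha$, so that
$$
P_s = \{ i < \kappa : \forall \gamma \in s \,
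[\, B_s \subseteq r_\gamma(i, g_\gamma(i)) \,] \}
$$
is dense below $\sigma_s$. This suffices, since
$\{i\} \times B_s \subseteq \bigcap_{\gamma \in s} C_\gamma$ for each
$i \in P_s$. To start, $\sigma_\emptyset = \emptyset$, $B_\emptyset$ is
arbitrary, and $P_\emptyset = \kappa$.

At stage $\alpha$, the union of the $\dom(\sigma_s)$, for
$s \in [\alpha]^{<\omega}$, has size at most $|\alpha| + \mu < 2^\kappa$.
Choose $j < 2^\kappa$ outside this union, and let $g_\alpha = h_j$.
Given $s \in [\alpha]^{<\omega}$, let
$\tau = \sigma_s \cup \{(j,B_s)\}$. Then $P_s \cap [\tau]$ is dense below
$\tau$. Partition this set according to the value of $r_\alpha(i,B_s)$.
By the observation, there are a $B \in \BB$ and a $\sigma \supseteq \tau$
such that
$$
Q = \{ i \in P_s \cap [\tau] : r_\alpha(i,B_s) = B \}
$$
is dense below $\sigma$. Let $\sigma_{s \cup \{\alpha\}} = \sigma$ and
$B_{s \cup \{\alpha\}} = B$. For $i \in Q$, we have $g_\alpha(i) = B_s$, so
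that $B = r_\alpha(i,g_\alpha(i)) \subseteq B_s$. Hence
$Q \subseteq P_{s \cup \{\alpha\}}$, as required.
\end{proof}

\begin{proofof}{Theorem \ref{thm-large}}
Let $Z = \kappa \times X$. If $x$ is isolated in $X$, then
$\kappa \times \{x\}$ is an infinite clopen discrete set which misses every
nowhere dense set, so every point of its closure in $\beta Z$ which lies
outside $Z$ is remote. Now assume that $X$ has no isolated points.

Let $\BB$ be a $\pi$-base for $X$ with $|\BB| \le \mu$. There are at most
$2^\kappa$ maps $r : \kappa \times \BB \to \BB$ such that
$r(i,B) \subseteq B$ for all $i,B$. List them all as
$\langle r_\alpha : \alpha < 2^\kappa \rangle$, apply Lemma \ref{lemma-fip},
and fix $p \in \bigcap_\alpha \cl_{\beta Z}(C_\alpha)$.

Let $N \subseteq Z$ be nowhere dense. For each $i < \kappa$ and $B \in \BB$,
choose $r(i,B) \in \BB$ with $r(i,B) \subseteq B$ and a continuous
$\varphi_{i,B} : X \to [0,1]$ which is $1$ on $r(i,B)$ and $0$ on the nowhere
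dense set $\{x : (i,x) \in N\}$. Say $r = r_\alpha$. Then the map
$(i,x) \mapsto \varphi_{i,g_\alpha(i)}(x)$ is continuous on $Z$, and is $1$
on $C_\alpha$ and $0$ on $N$. Therefore $p \notin \cl_{\beta Z}(N)$.
Since singletons are nowhere dense in $Z$, we also have $p \notin Z$, so $p$
is remote.
\end{proofof}

We do not know whether CH alone, with no assumption on $2^{\aleph_1}$,
gives a non-pseudocompact ccc space of weight $\aleph_3$ without remote
points.

\begin{thebibliography}{99}

\bibitem{BD} J. A. Brown and A. Dow,
Remote points under the continuum hypothesis.

\bibitem{CS} S. B. Chae and J. H. Smith,
Remote points and $G$-spaces,
\textit{Topology Appl.} 11 (1980) 243--246.

\bibitem{VD} E. K. van Douwen,
Remote points,
\textit{Dissertationes Math.} 188 (1981).

\bibitem{DM} E. K. van Douwen and J. van Mill,
Spaces without remote points,
\textit{Pacific J. Math.} 105 (1983) 69--75.

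\bibitem{DOW1} A. Dow,
Remote points in spaces with $\pi$-weight $\omega_1$,
\textit{Fund. Math.} 124 (1984) 197--205.

\bibitem{DOW2} A. Dow,
A separable space with no remote points,
\textit{Trans. Amer. Math. Soc.} 312 (1989) 335--353.

\bibitem{DOW3} A. Dow,
Dow's questions, in \textit{Open Problems in Topology}
(J. van Mill and G. M. Reed, eds.), North-Holland, 1990.

\bibitem{DP} A. Dow and T. J. Peters,
Products and remote points: examples and counterexamples,
\textit{Proc. Amer. Math. Soc.} 104 (1988) 1296--1304.

\bibitem{EK} R. Engelking and M. Kar\l owicz,
Some theorems of set theory and their topological consequences,
\textit{Fund. Math.} 57 (1965) 275--285.

\bibitem{FG} N. J. Fine and L. Gillman,
Remote points in $\beta\mathbb{R}$,
\textit{Proc. Amer. Math. Soc.} 13 (1962) 29--36.

\bibitem{KAN} A. Kanamori,
\textit{The Higher Infinite}, Springer-Verlag, 1994.

\bibitem{KUN1} K. Kunen,
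Ultrafilters and independent sets,
\textit{Trans. Amer. Math. Soc.} 172 (1972) 299--306.

\bibitem{KUN2} K. Kunen,
Small locally compact linearly Lindel\"of spaces,
arXiv preprint, February 2004.

\bibitem{KMM} K. Kunen, J. van Mill, and C. F. Mills,
On nowhere dense closed $P$-sets,
\textit{Proc. Amer. Math. Soc.} 78 (1980) 119--123.

\bibitem{TR} J. Tryba,
On J\'onsson cardinals with uncountable cofinality,
\textit{Israel J. Math.} 49 (1984) 315--324.

\end{thebibliography}

\end{document}
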